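# Inflationary Baryogenesis to All Orders in the Baryon Number Violating Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the baryon asymmetry created from the vacuum when two complex scalars mix through a field whose phase rolls uniformly during inflation. The result holds to all orders in the mixing and requires no momentum cutoff. For arbitrary masses and curvature couplings satisfying an explicit infrared condition, the baryon density is a convergent sum of terms of one sign, fixed by the direction of rolling. We evaluate it in closed form for two families of parameters, one containing massless minimally coupled fields and the other heavy fields with a positive mass matrix. Both can yield the observed asymmetry. For massless fields the stationary density has a non-zero limit as the coupling vanishes, so it has no perturbative expansion about the unmixed theory.

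## I. Introduction

Inflation dilutes any earlier excess of matter over antimatter, but the motion of the inflaton can also create a new one. In this article we calculate that excess exactly in a model where the inflaton is the phase of a complex field $\eta$. The field $\eta$ mixes a scalar $\phi$ of unit baryon number with a scalar $\psi$ of zero baryon number.

The mechanism goes back to Papastamatiou and Parker [1]. Rangarajan and Nanopoulos [2] applied it to inflation and reheating, with the interaction $\lambda(\eta^2\phi^*\psi+{\rm h.c.})$. They worked to order $\lambda^2$ with massless fields and needed an infrared cutoff. For natural inflation they held the phase fixed until reheating. Perturbativity then limited them to $\lambda\lesssim10^{-11}$ and $n_B/s\lesssim2\times10^{-15}$, far below the observed $8.7\times10^{-11}$.

Related asymmetries have been computed perturbatively for a decaying Nambu-Goldstone boson [3], and for preheating with perturbative CP violation [4]. Garbrecht and Prokopec studied the charge generated by amplified vacuum fluctuations during inflation [5]. Enomoto and Matsuda analysed asymmetric production events non-perturbatively with exact WKB and Landau-Zener methods [6]. Rotating symmetry breaking terms also appear in models of heavy particle production [7].

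Recently, the mode equations of several strongly mixed systems have been solved exactly. These describe curvature and entropy perturbations [8,9] and tensor perturbations [10]; see also Refs. [11,12]. Those results concern modes of given momentum, whereas a baryon density requires an integral over all momenta. To our knowledge no exact expression for that density has been given. We compare the calculations in the Conclusion.

We keep the lagrangian of Ref. [2], but let the phase roll during inflation and make no expansion in $\lambda$. Section II expresses the asymmetry in terms of the coupled mode functions. Section III solves for the modes and obtains our main result, Eq. (20). It then derives the closed forms (23) and (27) and compares them with observation. The Appendix treats the convergence of the momentum integral and the weak coupling limit for massless fields.

## II.

The lagrangian per unit proper volume is

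$$
L=|\partial\phi|^2+|\partial\psi|^2-(m_1^2+\xi_1R)|\phi|^2-(m_2^2+\xi_2R)|\psi|^2-\lambda(\eta^2\phi^*\psi+\eta^{*2}\psi^*\phi).\tag{1}
$$

Our assumptions are the following.

- During inflation $a=e^{Ht}$ and $R=12H^2$.
- The field $\eta=fe^{i\theta}/\sqrt2$ is classical, with $f$ and $\dot\theta\ne0$ constant.
- Every mode starts in the Bunch-Davies vacuum.
- B-violation ends abruptly, as in Ref. [2]. Here it does so at the end of inflation, $t_2$.

Define

$$
\omega=-\frac{\dot\theta}{H},\qquad g=\frac{\lambda f^2}{2H^2}>0,\qquad M_i=\frac{m_i^2}{H^2}+12\xi_i-2,\qquad x=\frac{k}{aH}.\tag{2}
$$

We write the two positive frequency modes of $(\phi,\psi)^T$ as the columns of $\chi(x)/(a\sqrt{2k})$. After a constant phase is absorbed into each Fourier component of $\psi$,

$$
\chi''+(1+U)\chi=0,\qquad U=\frac1{x^2}\begin{pmatrix}M_1&gx^{2i\omega}\\ gx^{-2i\omega}&M_2\end{pmatrix},\qquad e^{-ix}\chi\to1\quad(x\to\infty).\tag{3}
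$$

Let $q=\sum_b{\rm Im}(\chi_{1b}^*\chi_{1b}')$, and let $\tilde q$ be the same sum for the negative frequency modes. The symmetrically ordered baryon number in a mode has expectation value $(q+\tilde q)/2$, while the canonical commutator gives $q-\tilde q=2$. Each column of $\chi$ has conserved norm ${\rm Im}\sum_a\chi_{ab}^*\chi_{ab}'=1$. The net baryon number per mode is therefore

$$
\Delta N(x)=q-1={\rm Im}(\chi_{12}^*\chi_{12}')-{\rm Im}(\chi_{21}^*\chi_{21}').\tag{4}
$$

This is continuous at $t_2$ and conserved afterwards. It replaces the second order expression $\lambda^2(|I_2|^2-|I_3|^2)$ of Refs. [1,2]. The density at $t_2$ is

$$
n_B=\frac{H^3}{2\pi^2}\,I,\qquad I=\int_0^\infty dx\,x^2\Delta N(x).\tag{5}
$$

Put $\chi=x^{1/2+i\omega\sigma_3}u$, where $\sigma_i$ are the Pauli matrices. At small $x$ the solutions for $u$ behave as $x^{i\nu_j}$, where $\nu_1,\dots,\nu_4$ are the roots of

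$$
D(\nu)=p_1(\nu)p_2(\nu)-g^2,\qquad p_{1,2}(\nu)=(\nu\pm\omega)^2-M_{1,2}+\tfrac14.\tag{6}
$$

The roots sum to zero. We assume throughout that

$$
\delta\equiv\max_j{\rm Im}\,\nu_j<\tfrac32 .
$$

The Appendix shows that Eq. (5) then converges absolutely, and that $x^3\Delta N$ vanishes at both ends. With $C=\chi\chi^\dagger$, Eq. (3) and an integration by parts give

$$
\Delta N'=-{\rm Im}(U_{12}C_{21}),\qquad I=\frac13\int_0^\infty dx\,x^3\,{\rm Im}(U_{12}C_{21}).\tag{7}
$$

As in Ref. [2], we assume that the mixing also violates $B-L$ and that the charge of $\phi$ later passes to the Standard Model. We take inflation to be followed by matter domination and then by instantaneous reheating at a temperature $T_R$. The ratio $n_B/\rho$ is constant until reheating, when $\rho/s=3T_R/4$. Including the sphaleron factor [13], with $M_P$ the reduced Planck mass,

$$
BAU=\frac{28}{79}\,\frac{T_RH}{4M_P^2}\,\frac{n_B}{H^3}.\tag{8}
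$$

## III.

We first obtain the mode functions. They decay exponentially on the positive imaginary axis, so for ${\rm Re}\,z>\delta/2$ we may define a matrix $\mathcal F$ by

$$
\int_0^\infty dy\,y^{2z-1}u(iy)=\tfrac12\,4^z\,\mathcal F(z)K,\qquad K=(2\pi i)^{-1/2}(2i)^{-i\omega\sigma_3}.\tag{9}
$$

Equation (3) becomes

$$
\mathcal F(z+1)=A(z)\mathcal F(z),\qquad A(z)=\frac14\begin{pmatrix}-p_1(2iz)&g\\ g&-p_2(2iz)\end{pmatrix}.\tag{10}
$$

Here $\det A=\prod_j(z+\alpha_j)$, with $\alpha_j=i\nu_j/2$.

The vacuum condition and Stirling's formula give $\mathcal F=\Gamma(z)^2[z^{-i\omega\sigma_3}+o(1)]$ as $z\to+\infty$. This determines $\mathcal F$ uniquely. Indeed, $A/z^2=1-i\omega\sigma_3/z+O(z^{-2})$ is unitary up to a summable error, so a solution of Eq. (10) that is $o(\Gamma(z)^2)$ vanishes.

Define

$$
F_r(z)=\prod_{i=1}^3\Gamma(z+\alpha_i)\sum_{n=0}^\infty\frac{\prod_{i=1}^3(r-\alpha_4-\alpha_i)_n}{n!\,(2r)_n\,\Gamma(z+r-\alpha_4+n)},\tag{11}
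$$

where $(c)_n$ is the Pochhammer symbol. The terms are $O(n^{-1-z-\alpha_4})$, so the series converges for ${\rm Re}\,z>\delta/2$. Since it is a factorial series, $F_r$ has a complete asymptotic expansion $\Gamma(z)^2z^{-r}(1+c_1/z+\cdots)$. We shall show that

$$
\mathcal F=\begin{pmatrix}F_{i\omega}&-\dfrac{g\,F_{1-i\omega}}{4(1-2i\omega)}\\[3mm] -\dfrac{g\,F_{1+i\omega}}{4(1+2i\omega)}&F_{-i\omega}\end{pmatrix}.\tag{12}
$$

Eliminating one component from Eq. (10) gives

$$
F(z+2)-b_r(z)F(z+1)+\det A(z)\,F(z)=0,\qquad b_r=2z^2+2z+1+r(r-1)+\sum_{i<j}\alpha_i\alpha_j.\tag{13}
$$

The upper component has $r=i\omega$, or equivalently $r=1-i\omega$. The lower one has $r=-i\omega$ or $1+i\omega$. This is the type of recurrence obeyed by associated continuous dual Hahn polynomials [14].

We verify directly that $F_r$ solves it. With $d=r-\alpha_4+n$ and $\sum_j\alpha_j=0$, one has the polynomial identity

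$$
\prod_{i=1}^3(z+1+\alpha_i)-b_r(z)(z+d+1)+(z+\alpha_4)(z+d)(z+d+1)=n(n-1+2r)(z+d+1)-\prod_{i=1}^3(d-\alpha_i).
$$

Divide by $\Gamma(z+d+2)$, multiply by the $n$th coefficient in Eq. (11), and sum over $n$. The right side telescopes to zero and the left side gives Eq. (13).

Now take $F_{i\omega}$ as an upper component and define the lower one by the first row of Eq. (10). The pair solves Eq. (10), and the lower component has an expansion beginning $c\,\Gamma(z)^2z^{-i\omega-m}$ for some integer $m$. At leading order the second row requires $-(m+2i\omega)cz^{1-m}=g/4$. Hence $m=1$ and $c=-g/[4(1+2i\omega)]$.

Conversely, take $cF_{1+i\omega}$ as a lower component and define the upper one by the second row. This gives a solution with the same leading behaviour. By uniqueness, both solutions equal the first column of $\mathcal F$. Exchanging the fields and reversing $\omega$ gives the second column, which proves Eq. (12).

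The Bogolyubov coefficients follow from the poles of $\mathcal F$. In this paragraph and the next, suppose that no two roots differ by an element of $2i\mathbb Z$. The large $n$ tail of Eq. (11) gives a simple pole at $z=-\alpha_4$. By uniqueness any root may be labelled $\alpha_4$, so

$$
\mathop{\rm Res}_{z=-\alpha_j}F_r=\Gamma(2r)\prod_{l\ne j}\frac{\Gamma(\alpha_l-\alpha_j)}{\Gamma(r-\alpha_j-\alpha_l)},\qquad
u=\sum_j\Big(\frac{x}{2i}\Big)^{i\nu_j}\Big[\mathop{\rm Res}_{z=-\alpha_j}\mathcal F+O(x^2)\Big]K.\tag{14}
$$

When the roots are real, a term $(c_1,c_2)^Tx^{i\nu_j}$ in $u$ carries norm $D'(\nu_j)c_1^*c_2/2g$. The reflection formula for $\Gamma$ gives the sum of these norms over the two columns:

$$
P_j=\sum_\pm\frac{\pm e^{\pi(\nu_j\mp\omega)}}{2\sinh2\pi\omega}\prod_{l\ne j}\frac{\sinh\pi[(\nu_j+\nu_l)/2\pm\omega]}{\sinh\pi[(\nu_j-\nu_l)/2]}.\tag{15}
$$

The late time occupation number is $P_j-1$ for a mode of positive norm and $-P_j$ for one of negative norm. As $g\to0$ these reduce to the usual thermal values.

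**Arbitrary Masses**

We now carry out the sum over momenta. The idea is that the baryon number produced inside the de Sitter horizon leaves it as Gibbons-Hawking radiation [15], although the derivation does not rely on this picture.

The spherical Bessel functions satisfy $\sum_l(2l+1)j_l(x)^2=1$. Dominated convergence gives

$$
I=\sum_l(2l+1)I_l,\qquad I_l=\int_0^\infty dx\,x^2j_l(x)^2\Delta N(x).
$$

Fix $l$ and a real $E\ne\pm\omega$, and put $\Lambda=E+\omega\sigma_3={\rm diag}(\Lambda_1,\Lambda_2)$. For $0<\rho<1$ define

$$
Y(\rho)=\int_0^{i\infty}dx\,x^{-i\Lambda}\rho\,j_l(\rho x)\chi(x)=\sum_{n=0}^\infty\frac{\rho^{2n+l+1}\mathcal F(z_0+n)}{n!\,\Gamma(n+l+\frac32)}\,\tilde K.\tag{16}
$$

The series follows by expanding $j_l$ and using Eq. (9). Here $z_0=(l+\frac32-iE)/2$, and $\tilde K$ is a constant diagonal matrix with $|\tilde K_{aa}|=\frac12e^{\pi\Lambda_a/2}$.

The matrix $T^{i\Lambda}Y(r/T)$ is a superposition of the functions $rj_l(kr)k^{-i\omega\sigma_3}\chi(kT)$. It is therefore annihilated by

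$$
\partial_T^2-\partial_r^2+\frac{l(l+1)}{r^2}+U(T).
$$

Since $U(T)$ is hermitian, the Klein-Gordon current of this equation is conserved. Integrating the conservation law from $\rho=0$, where $Y$ vanishes, gives

$$
2i\rho\,Y^\dagger\Lambda Y+(1-\rho^2)(Y^\dagger Y'-Y'^\dagger Y)=0.\tag{17}
$$

The coefficients of the series (16) are $n^{-1-i\Lambda}\tilde K+O(n^{-2})$. Hence, as $\rho\to1$,

$$
Y=t+s+o(1),\qquad(1-\rho^2)Y'=-2i\Lambda s+o(1),\qquad s=\Gamma(-i\Lambda)(1-\rho^2)^{i\Lambda}\tilde K,
$$

for some constant matrix $t$. The cross terms cancel in Eq. (17), leaving

$$
t^\dagger\Lambda t=s^\dagger\Lambda s=\frac{\pi/2}{1-e^{-2\pi\Lambda}}\equiv\mathcal N .
$$

It follows that $t\mathcal N^{-1}t^\dagger=\Lambda^{-1}$. Comparing the $11$ entries of these two relations gives

$$
\frac{\Lambda_1|t_{12}|^2}{\mathcal N_2}=\frac{\Lambda_2|t_{21}|^2}{\mathcal N_1}.\tag{18}
$$

Because $s$ is diagonal, $t_{12}$ and $t_{21}$ are the corresponding entries of Eq. (16) at $\rho=1$. For these entries the series converges absolutely, and the integrand is $O(|x|^{-2})$ at infinity in the first quadrant. We may therefore rotate the contour:

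$$
t_{ab}=\int_0^\infty dx\,x^{-i\Lambda_a}j_l(x)\chi_{ab}(x),\qquad a\ne b .
$$

Thus $t_{ab}$ is the Fourier transform in $\ln x$ of $h=xj_l\chi_{ab}$, at frequency $\Lambda_a$.

At infinity $h=O(1/x)$ and $xh'=O(1)$, and both vanish as a positive power of $x$ at zero. A shift of $\ln x$ by a small amount $\tau$ therefore changes $h$ by $O(\tau^2|\ln|\tau||)$ in squared $L^2(dx/x)$ norm. This implies $\int dE\,|\Lambda_a||t_{ab}|^2<\infty$, so Parseval's identity for the autocorrelation of $h$ may be differentiated at $\tau=0$. Equations (4) and (18) then give

$$
I_l=\int\frac{dE}{2\pi}\big(\Lambda_1|t_{12}|^2-\Lambda_2|t_{21}|^2\big)=(1-e^{-4\pi\omega})\int\frac{dE}{2\pi}\,\frac{\Lambda_2|t_{21}|^2}{e^{2\pi\Lambda_2}-1}.\tag{19}
$$

Inserting Eqs. (12) and (16), and writing $\epsilon=\Lambda_2$, we obtain

$$
\boxed{\;n_B=\frac{H^3g^2\sinh2\pi\omega}{256\pi^3(1+4\omega^2)}\sum_{l=0}^\infty(2l+1)\int_{-\infty}^\infty\frac{\epsilon\,d\epsilon}{\sinh\pi\epsilon}\left|\sum_{n=0}^\infty\frac{F_{1+i\omega}\big(n+\frac l2+\frac34-\frac i2(\epsilon+\omega)\big)}{n!\,\Gamma(n+l+\frac32)}\right|^2\;}\tag{20}
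$$

This holds for all masses, curvature couplings, rolling speeds and values of $\lambda$ with $\delta<3/2$, including those with degenerate roots.

Every term has the sign of $\omega$, so any truncation in $l$ or $\epsilon$ is a lower bound on $|n_B|$. The result could vanish only if $\chi_{21}\equiv0$, which Eq. (3) forbids. A uniformly rolling phase therefore always produces an asymmetry, with the sign of $-\dot\theta$.

**Light Fields**

Consider the family

$$
M_1=M_2=-b^2,\qquad g=b\sqrt{1+4\omega^2},\qquad\kappa\equiv\sqrt{\omega^2-b^2}.\tag{21}
$$

The massless minimally coupled fields of Ref. [2] have $b^2=2$. The roots of Eq. (6) are $\pm\kappa\pm i/2$. We first take $\kappa$ real and positive.

After a constant rephasing of $\psi$ we have $U=-W^2-W'$, where $W$ is hermitian and off-diagonal, with $W_{12}=bx^{-1+2i\omega}$. The two columns of $\chi$ then obey

$$
\chi'=(W+i\varsigma\sigma_3)\chi,
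$$

with $\varsigma=+1$ for the first and $\varsigma=-1$ for the second. This is a bosonic counterpart of the Dirac equation with a chemical potential studied in Ref. [16].

For each column define $S_0=|\chi_1|^2+|\chi_2|^2$ and $S_1+iS_2=2x^{2i\omega}\chi_1^*\chi_2$. Then

$$
xS_0'=2bS_1,\qquad xS_1'=2bS_0-2(\omega-\varsigma x)S_2,\qquad xS_2'=2(\omega-\varsigma x)S_1.
$$

Equation (7) reads $I=\frac16\sum_\varsigma\int dx\,bx(S_2-2\omega S_1)$, and its integrand is a total derivative:

$$
bx(S_2-2\omega S_1)=\frac{d}{dx}\Big[\frac{\varsigma bx}{2}(S_1+2\omega S_2-2bS_0)-\frac{1+4\kappa^2}{4}(\omega S_0-bS_2)\Big].\tag{22}
$$

At large $x$, $S_0=1+O(x^{-2})$ and $S_1+iS_2=-i\varsigma b/x+O(x^{-2})$. The bracket, summed over $\varsigma$, tends to $-2\omega b^2-\omega(1+4\kappa^2)/2$.

At small $x$,

$$
x^{-i\omega\sigma_3}\chi=v_+x^{i\kappa}+v_-x^{-i\kappa}+O(x),\qquad(b\sigma_1-i\omega\sigma_3)v_\pm=\pm i\kappa v_\pm .
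$$

Put $N_\pm=v_\pm^\dagger\sigma_3v_\pm$. Conservation of $\chi^\dagger\sigma_3\chi$ gives $N_++N_-=\varsigma$, and the eigenvalue equation gives $\omega S_0-bS_2\to\kappa(N_--N_+)$.

For the first column, Eq. (14) at $\nu=\kappa+i/2$ and the duplication formula give

$$
|v_{+,1}|^2=\frac{e^{\pi(\omega+\kappa)}(\omega-\kappa)\sinh\pi(\omega-\kappa)}{2\kappa\sinh2\pi\kappa},\qquad N_+=-\frac{2\kappa}{\omega-\kappa}|v_{+,1}|^2 .
$$

The second column follows by exchanging components and reversing $\omega$. For both columns,

$$
N_+=\varsigma\,\frac{e^{2\pi\kappa}-e^{2\pi\varsigma\omega}}{2\sinh2\pi\kappa}.
$$

Hence $\sum_\varsigma(\omega S_0-bS_2)\to2\kappa\sinh2\pi\omega/\sinh2\pi\kappa$, and

$$
\boxed{\;n_B=\frac{H^3}{24\pi^2}\left[(1+4\kappa^2)\Big(\kappa\,\frac{\sinh2\pi\omega}{\sinh2\pi\kappa}-\omega\Big)-4\omega b^2\right]\;}\tag{23}
$$

By analyticity in $b$ (see the Appendix), this holds for all $\kappa^2>-1$. The pole at $\kappa^2=-1$ lies exactly at $\delta=3/2$.

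For $\omega\gg1$ and $b^2\ll\omega$, Eq. (23) gives $3Hn_B\simeq(\lambda|\eta|^2)^2/8\pi$, which is the flat space rate of pair production. At stronger coupling the density is enhanced by the factor $e^{2\pi(\omega-\kappa)}$.

**Heavy Fields**

A second family is

$$
M_1=M_2=M,\qquad g=|\gamma|,\qquad\gamma\equiv M-\omega^2+i\omega.\tag{24}
$$

The mass matrix in Eq. (1) is positive when $M\ge\omega^2/2$. The roots are $\pm i/2$ and $\pm\mu$, where $\mu^2=2(M+\omega^2)-\frac14$. We first take $\mu$ real and positive.

With $J=\chi'\chi^\dagger-\chi\chi'^\dagger$, Eq. (3) implies

$$
C'''+4C'+\{U,C\}'+\{U,C'\}-[U,J]=0,\qquad J_{11}-J_{22}=4i\Delta N .
$$

Put $p=2+2i\omega$, $Z=x^{2i\omega}C_{21}$ and

$$
V=x^pC_{21}''-px^{p-1}C_{21}'+[p(p-1)+4M+4x^2]Z+2g\,{\rm tr}\,C-4igx\Delta N .
$$

The $21$ entry of the equation for $C$, together with Eq. (7), gives

$$
V'=4pxZ+\frac1x\big[pg\,{\rm tr}\,C+4(p-1)\gamma Z+4ig^2\,{\rm Im}Z\big].
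$$

For $g=|\gamma|$ it follows that

$$
{\rm Im}\frac{V'}{4p}=x\,{\rm Im}Z+\frac cx\,{\rm Im}(\gamma Z),\qquad c=\frac{1+M+\omega^2}{2(1+\omega^2)}.\tag{25}
$$

The last term is real-linear in $Z$, so it suffices to check it at $Z=1$ and $Z=\gamma^*$.

That term is itself a total derivative. The equation $y''+Uy=0$ has the solutions

$$
y=\frac{x^{i\omega\sigma_3}}{\sqrt2}\binom{1}{-\gamma^*/g},\qquad\tilde y=\frac{x^{1+i\omega\sigma_3}}{\sqrt2}\binom{1}{-\gamma/g}.
$$

The quantity $Q=\|y^\dagger\chi'-y'^\dagger\chi\|^2+\|y^\dagger\chi\|^2$ obeys

$$
Q'=2\,{\rm tr}[(yy^\dagger)'C]=\frac{4\omega}{gx}\,{\rm Im}(\gamma Z).
$$

Therefore

$$
I=\frac g3\int_0^\infty dx\,x\,{\rm Im}Z=\frac g3\Big[{\rm Im}\frac{V}{4p}-\frac{cg}{4\omega}Q\Big]_0^\infty.\tag{26}
$$

At infinity, the expansion in the Appendix gives $V\to2g$ and $Q\to2$.

At small $x$, let $G_+$ and $G_-$ be the squared moduli of the coefficients of $y$ and $\tilde y$ in $\chi$, summed over the columns. Equation (14) at $\nu=\pm i/2$ gives

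$$
G_\pm=\frac{|\Gamma(\pm\frac14+\frac{i\mu}2)|^4}{|\Gamma(\pm\frac14+\frac{i\mu}2+i\omega)\,\Gamma(\pm\frac14+\frac{i\mu}2-i\omega)|^2}.
$$

As $x\to0$ we have $Z\to-\gamma^*G_+/2g$, ${\rm tr}\,C\to G_+$ and $x\Delta N\to\omega G_+/2$. Of the four power law solutions of $y''+Uy=0$, only $\tilde y$ has a non-zero Wronskian with $y$, and its modulus is $(M+\omega^2)/g$. Thus

$$
V(0)=-G_+\Big[\frac{\gamma^*}{g}(1+2i\omega)^2+2ig\omega\Big],\qquad Q(0)=G_++\frac{(M+\omega^2)^2}{g^2}G_- .
$$

Substituting in Eq. (26) gives

$$
\boxed{\;n_B=H^3\,\frac{(M+\omega^2)^2\big[(1+M-\omega^2)G_++(1+M+\omega^2)G_-\big]-2g^2(1+M+2\omega^2)}{48\pi^2\,\omega(1+\omega^2)}\;}\tag{27}
$$

This extends by analyticity in $M$ to $M+\omega^2>-1$.

The two families meet at $M=-\omega^2$, $\kappa=0$, which provides a check. There $(M+\omega^2)^2G_+\to\omega\sinh(2\pi\omega)/2\pi$ and $G_-/G_+\to1+4\omega^2$. Equations (23) and (27) both reduce to

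$$
n_B=\frac{H^3}{24\pi^2}\Big[\frac{\sinh2\pi\omega}{2\pi}-\omega-4\omega^3\Big].
$$

**Size of the Asymmetry**

Take $H=10^{13}$ GeV, $f=10^{16}$ GeV and $\xi_1=\xi_2=0$. Equation (8) gives the observed asymmetry when

$$
T_R\simeq5.8\times10^{14}\ {\rm GeV}\times\frac{H^3}{n_B}.
$$

Evaluating the closed forms, with Stirling's series for $G_\pm$, gives the following examples.

| $m_1^2=m_2^2$ | $\omega$ | $\lambda$ | Equation | $n_B/H^3$ | Required $T_R$ (GeV) |
|---|---|---|---|---|---|
| $0$ | 30 | $1.7\times10^{-4}$ | (23) | $1.0\times10^2$ | $6\times10^{12}$ |
| $52H^2$ | 10 | $1.0\times10^{-4}$ | (27) | $5\times10^2$ | $1\times10^{12}$ |
| $114.5H^2$ | 15 | $2.3\times10^{-4}$ | (27) | $5\times10^4$ | $1\times10^{10}$ |

Particle production exerts a mean torque of magnitude $6Hn_B$ on $\theta$. Its ratio to the Hubble friction is $2n_B/(f^2\omega H)$, which is below $10^{-2}$ in all three cases. The slow roll parameter $f^2\omega^2/2M_P^2$ is also below $10^{-2}$.

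The relations (21) and (24) serve only to simplify the evaluation. Since $n_B$ is continuous in the masses and the coupling, nearby values work equally well.

## IV. Conclusion

We have obtained the asymmetry produced by a uniformly rolling phase to all orders in the B-violating coupling. It is finite without a cutoff when $\delta<3/2$, it is never zero, and its sign is fixed by the direction of rolling. The calculation remains valid at couplings seven orders of magnitude above the limit in Ref. [2], where the same lagrangian can give the observed asymmetry.

For equal masses, Eq. (3) is equivalent to the mode equation of two real fields in a uniformly turning frame. Such systems were solved by Huenupi, Muñoz, Palma and Sypsas with one massless field [8], and by Putti and Roest with two independent Bessel indices [9]. Ratios of gamma functions like $G_\pm$ appear in the power spectrum of Ref. [9], and we claim no novelty for the equal mass mode functions. Reference [10] treats a different extension, with a parity violating term. Reference [11] constrains connection coefficients by a reflection symmetry, and Ref. [12] discusses complex late time exponents. Our Eqs. (12)–(15) allow unequal masses, and our main addition is the integrated density in Eqs. (20), (23) and (27).

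The results are exact for the background specified in Section II. They do not revise the estimate of Ref. [2] for a phase that moves only during reheating. Our examples require a phase that winds many times, as in helical phase inflation [17], and we have idealised the end of B-violation as sudden. A complete model would have to supply that transition and check the curvature perturbations sourced by the produced particles. We have not done so here.

## Appendix

We first establish the convergence of Eq. (5). With $\chi=e^{ix}w$, Eq. (3) is equivalent to

$$
w(x)=1-\int_x^\infty dx'\,\frac{e^{2i(x'-x)}-1}{2i}\,U(x')w(x').
$$

The kernel is bounded on rays in the closed first quadrant and $U=O(|x|^{-2})$, so the iteration converges. Integration by parts gives a differentiable expansion $w=1+w_1+w_2+O(x^{-3})$, where $w_n=O(x^{-n})$ and

$$
w_1'=\frac i2U,\qquad w_2'=w_1'w_1-\frac14U'.
$$

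For real $x$, $w_1$ is antihermitian and $w_2+w_2^\dagger+w_1w_1^\dagger=-U/2$. Hence

$$
C=1-\tfrac12U+O(x^{-3}).
$$

The first relation in Eq. (7) then gives $\Delta N'=O(x^{-5})$. Since $\Delta N(\infty)=0$, we have $\Delta N=O(x^{-4})$.

The origin is a regular singular point of the equation for $u$, so $\Delta N=O(x^{-2\delta})$ there, up to logarithms. Equation (5) therefore converges absolutely for $\delta<3/2$.

At fixed $x$ and $\omega$, $\chi$ is entire in $M_i$ and $g$. If $\chi^\dagger$ is continued analytically as well, the estimates above hold locally uniformly in those parameters, after an arbitrarily small increase of $\delta$. Thus $n_B$ is real analytic in them wherever $\delta<3/2$.

Now consider massless minimally coupled fields, $M_1=M_2=-2$, with arbitrary $g$. The roots satisfy

$$
\nu^2=\omega^2-\tfrac94\pm\sqrt{g^2-9\omega^2}.
$$

For $0<g\le3|\omega|$ this gives

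$$
2\delta^2=\sqrt{(\omega^2+\tfrac94)^2-g^2}-\omega^2+\tfrac94<\tfrac92 .
$$

For $g>3|\omega|$, the condition $\delta<3/2$ reads $\sqrt{g^2-9\omega^2}<\omega^2$. Altogether, $\delta<3/2$ exactly when

$$
0<g^2<\omega^2(\omega^2+9).\tag{A1}
$$

The rotating mixing thus removes the infrared divergence of the free massless field. The point $g=0$, about which perturbation theory expands, lies on the boundary of this region.

Finally, let $g\to0$ at fixed $\omega\ne0$. The part $x\ge1$ of the integral in Eq. (7) tends to zero. For $x\le1$ we use the four Frobenius series. These are continuous in $g$ at $g=0$, because no two limiting roots differ by an element of $2i\mathbb Z$.

After integration each product of series contributes $O(g)$, except for the squared leading terms of the two roots near $\mp\omega+3i/2$. For those roots Eq. (6) gives

$$
3-2\delta=\frac{2g^2}{3(4\omega^2+9)}+O(g^4).
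$$

Their eigenvectors are $v=(1,g/p_2)^T$ and $v=(g/p_1,1)^T$. Each satisfies

$$
{\rm Im}(v_1^*v_2)=\frac{3g}{2\omega(4\omega^2+9)}+O(g^3).
$$

Their squared amplitudes, summed over the columns, tend to one, since $\chi=e^{ix}(1+i/x)$ at $g=0$. Each of the two roots therefore contributes

$$
\frac g3\,\frac{{\rm Im}(v_1^*v_2)}{3-2\delta}\to\frac{3}{4\omega}
$$

to $I$, and

$$
\lim_{\lambda\to0}n_B=\frac{3H^3}{4\pi^2\omega}.\tag{A2}
$$

The limit is independent of $\lambda$, so no expansion beginning at order $\lambda^2$ can reproduce it. This explains why a perturbative treatment of massless fields needs an infrared cutoff. The limit is built up from modes spanning of order $(4\omega^2+9)/g^2$ e-foldings, so it is reached only after very long inflation. The examples of Section III have $\delta=1/2$, and their asymmetry comes from the last several e-foldings.
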